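\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\hat{\Z}}
\newcommand{\Eh}{\hat{E}}
\newcommand{\Vh}{\hat{V}}
\newcommand{\aje}{aj_{\text{\'et}}}
\newcommand{\ra}{\rightarrow}

\newtheorem{thm}{Theorem}
\newtheorem{df}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{On the vanishing of Abel-Jacobi invariants in families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Charles's theorems comparing the zero locus of a normal function with the vanishing of the \'etale Abel-Jacobi map, and of his criterion for a component of that locus to be defined over a finite extension of the base field. Both invariants are read off one torsor, and both are controlled by an elementary argument with weights.
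\end{abstract}

\section{Introduction}

Let $\pi:X\ra S$ be a smooth projective morphism of quasi-projective varieties over a finitely generated subfield $k$ of $\C$. Let $Z$ be a flat family of cycles of codimension $i$ in $X$, homologous to zero in each geometric fiber. Such a family has two Abel-Jacobi invariants. Griffiths' map gives a normal function $\nu_Z$ on $S(\C)$, whose zero locus is an analytic subspace $N$. Jannsen's map gives, for each point $s$ of $S$ with values in a finitely generated extension $K$ of $k$, a class
$$\aje(Z_s)\in H^1\big(G_K,\,H^{2i-1}(X_{\overline{s}},\Zh(i))/\text{torsion}\big).$$

The two invariants are expected to vanish together, and $N$ is expected to be defined over $k$. Its algebraicity is now a theorem \cite{BP,Sch}, which we will not use. In \cite{Ch}, Charles proved variational forms of the two expectations. The purpose of this paper is to give a simpler proof of his results.

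\bigskip

Write $V$ for the local system $R^{2i-1}\pi_*\Z(i)/\text{torsion}$ on $S(\C)$. The following are theorems 2, 3 and 4 of \cite{Ch}. In all three, $T$ is an irreducible component of $N$ which is algebraic. When we speak of $\aje$ on $T$, we regard $T$ as a variety over a finitely generated field of definition, and its points take values in finitely generated extensions of that field.

\begin{thm}\label{large}\mbox{}
\begin{itemize}
\item[(i)] If $V\otimes\C$ has no nonzero section over $T$, then $\aje(Z_t)=0$ for every point $t$ of $T$.
\item[(ii)] If $V\otimes\C$ has no nonzero section over $S(\C)$, and $\aje(Z_s)=0$ for every closed point $s$ of $S$, then $\nu_Z=0$.
\end{itemize}
\end{thm}

\begin{thm}\label{field}
If $V\otimes\C$ has no nonzero section over $T$, then $\sigma T$ is an irreducible component of $N$ for every $\sigma\in\mathrm{Aut}(\C/k)$, and $T$ is defined over a finite extension of $k$. This holds whether components are given their reduced structure or the structure inherited from $N$.
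\end{thm}

\begin{thm}\label{point}\mbox{}
\begin{itemize}
\item[(i)] Let $S(\C)$ be connected. If $\aje(Z_s)=0$ for every closed point $s$ of $S$, and $\nu_Z$ has a zero, then $\nu_Z=0$.
\item[(ii)] If $\aje(Z_t)=0$ for one point $t$ of $T$, then the same holds for every point of $T$.
\end{itemize}
\end{thm}

\paragraph{Remark.} The inherited structure on a component is the one which has no embedded components and agrees with $N$ at a general point. The connectedness in theorem \ref{point}(i) is implicit in \cite{Ch}. There, closed points are taken over number fields after spreading out $k$; we work over $k$ directly.

\bigskip

Charles's proof (we refer to the arXiv text) treats these statements by several methods. It uses the theorem of the fixed part for variations of mixed Hodge structure \cite{SZ}, Griffiths' theorem on normal functions with zero cohomology class, and Terasoma's lemma \cite{Te}. For theorem \ref{point}(ii) it also uses \v{C}ebotarev's theorem and two papers of Serre on the cohomology of $l$-adic groups. Kerr and Pearlstein \cite[Theorem 89]{KP} gave a second proof of the result on fields of definition, using the de Rham class of the cycle. Saito \cite{Sa}, using mixed Hodge modules, and Saito and Schnell \cite{SS} proved related criteria for components containing a rational point. Algebraically trivial cycles are treated in \cite{ACV}. A pointwise comparison through $p$-adic Hodge theory is announced in \cite{Bo}; we do not rely on it.

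We use none of these results. We consider the torsor $E$ of cohomology classes on the complement of $Z_s$ whose residue is $Z_s$. Theorems \ref{large} and \ref{point} are formal consequences of one criterion, theorem \ref{crit}, which treats the two invariants alike. It rests on two observations about the case where $E$ has a flat section.
\begin{itemize}
\item Each fiber of $E\otimes\R$ has exactly one point in $F^0$. Over an affine curve these points are the restrictions of a single class on the total space, because the cohomology of the total space has weights $\geq -1$. This replaces the theorems of Steenbrink-Zucker and Griffiths.
\item A Galois-invariant point of a fiber of $E\otimes\Zh$ is monodromy-invariant, because the obstruction is a Galois-invariant vector of weight $-1$. This replaces the theorems of \v{C}ebotarev and Serre.
\end{itemize}
Terasoma's lemma is replaced by Hilbert's irreducibility theorem for one finite cover at a time. Besides that theorem and the standard descriptions of the Abel-Jacobi maps, we need only Deligne's weights on the cohomology of a single smooth variety, resolution of singularities, and the usual comparison and vanishing theorems in cohomology.

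Several of the ideas are borrowed. The reduction to a splitting problem is that of \cite{Ch}, and the uniqueness of a Frobenius-invariant splitting appears at the end of the last proof there; our point is that it suffices by itself. The real splitting is classical, see for instance \cite[\S2]{GZ}. Restriction from the total space is Deligne's method for the fixed part and for his Principle B \cite{DeH,DeA}, and Voisin \cite{Vo} applied it to Hodge loci. Specialization by Hilbert's theorem occurs in this setting in \cite{Te,GGP}.

\bigskip

Varieties are reduced, but may be singular or reducible. A section of a local system is called \emph{flat} if it is locally constant.

\section{Preliminaries on the two Abel-Jacobi maps}

Let $D$ be the support of the family $Z$, and put $U=X\setminus D$. For $s\in S(\C)$, purity gives an exact sequence
$$0\ra H^{2i-1}(X_s,\Z(i))\ra H^{2i-1}(U_s,\Z(i))\xrightarrow{\partial}H^{2i}_{D_s}(X_s,\Z(i))\ra H^{2i}(X_s,\Z(i)),$$
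whose third group is free on the components of $D_s$.

\begin{df}
A \emph{lift} at $s$ is a class $u\in H^{2i-1}(U_s,\Z(i))/\mathrm{torsion}$ such that $\partial u=[Z_s]$. The set of lifts is denoted by $E_s$.
\end{df}

Since $Z_s$ is homologous to zero, $E_s$ is a torsor under $V_s$. With coefficients in $\R$, $\C$ and $\Zh$ we get torsors $E_{\R,s}$, $E_{\C,s}$ and $\Eh_s$, the last one under $\Vh_s=V_s\otimes\Zh$.

A flat family has a class $[Z]$ with supports in $D$, compatible with base change (see \cite[Cycle, 2.3]{SGA} in the \'etale setting). The local sections of $R^{2i-1}(\pi|_U)_*\Z(i)$ with residue $[Z]$, taken modulo torsion, form a torsor $E$ under $V$. Thus $E$ is a local system of sets with fibers $E_s$, and its formation commutes with base change. It is the fiber over $1$ of the usual extension of $\Z$ by $V$. By Artin's comparison theorem, the same construction in \'etale cohomology makes $\Vh$ and $\Eh$ into inverse limits of finite locally constant \'etale sheaves on the $k$-scheme $S$.

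\subsection{\'Etale cohomology}

For $s\in S(\C)$, let $k(s)\subset\C$ be the residue field and $G_s$ its absolute Galois group. This group acts on $\Eh_s$, and $\aje(Z_s)$ is the class of the torsor $\Eh_s$ \cite[9.4]{Ja}. So $\aje(Z_s)=0$ if and only if $G_s$ has a fixed point.

Spread out $X_s$ and take a Frobenius element at a point of good reduction. By \cite{DeW}, its eigenvalues on $V_s\otimes\Q_l$ have weight $-1$, so none is a root of unity. Hence:
\begin{equation}\label{W}
\begin{array}{c}
\text{for each prime $l$, no $G_s$-subquotient of $V_s\otimes\Q_l$}\\
\text{contains a nonzero vector with finite orbit.}
\end{array}
\end{equation}

\begin{df}
A \emph{Tate lift} at $s$ is an element of $\Eh_s$ with finite $G_s$-orbit.
\end{df}

By (\ref{W}) there is at most one Tate lift at $s$, so it is fixed by $G_s$. If $K$ is finitely generated over $k(s)$, then $G_K$ has open image in $G_s$. Therefore $\aje(Z_s)$ vanishes over $K$ if and only if there is a Tate lift at $s$. For the same reason, Tate lifts are unchanged by pulling back the family. (This independence of the field is attributed to Nori in \cite{Ch}.) Every finitely generated extension of $k$ embeds in $\C$ over $k$, so it is enough to consider complex points.

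\subsection{Hodge theory}\label{hodge}

We use the following facts from \cite{DeH}. The cohomology of a smooth complex variety carries a functorial mixed Hodge structure, with weights $\geq m$ in degree $m$. The residue map $\partial$ is a morphism of mixed Hodge structures, and such morphisms are strict for $F$.

Up to sign, $\nu_Z(s)$ is the class of $f-u$ in $V_{\C,s}/(F^0+V_s)$, where $u\in E_s$ and $f\in E_{\C,s}\cap F^0$; see \cite{Ca} and \cite[\S9]{Ja}. Since $V_s$ has weight $-1$, we have $V_{\C,s}=V_{\R,s}\oplus F^0V_{\C,s}$. So there is exactly one real lift in $F^0$. We call it $e(s)$, and we have
\begin{equation}\label{real}
\nu_Z(s)=0\iff e(s)\in E_s.
\end{equation}
The Hodge filtration varies continuously with $s$, and hence so does $e(s)$.

\bigskip

The rest of this subsection recalls the analytic structure of $N$, and is needed only for theorem \ref{field}. We use the standard description of $\nu_Z$ in de Rham cohomology, see \cite{EZ} and \cite[\S7]{EV}. The family has an algebraic fundamental class
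$$c(Z)\in H^{2i}_D(X,\Omega^{\geq i}_{X/S}),$$
which commutes with base change and agrees with $[Z]$ in analytic relative de Rham cohomology; for singular $S$ it is constructed in \cite{AE}. For an affine scheme $A$ over $S_\C$, a \emph{filtered lift} over $A$ is a class
$$f\in H^{2i-1}(U_A,\Omega^{\geq i}_{U_A/A})\quad\text{with}\quad\partial f=c(Z_A).$$
Filtered lifts exist over affine open subsets of $S_\C$, because $c(Z)$ gives a section of the vector bundle $R^{2i}\pi_*\Omega^{\geq i}_{X/S}$ which vanishes at every point. They form a torsor under $H^{2i-1}(X_A,\Omega^{\geq i}_{X_A/A})$, that is, under the sections of $F^0$. If $f$ is a filtered lift and $u$ a local section of $E$, then $f-u$ has zero residue. It is thus a holomorphic section of $V\otimes\mathcal O$, and $\nu_Z$ is its class modulo $F^0+V$.

Now let $A\subset S_\C$ be an artinian subscheme supported at a point $t$. We identify complex cohomology with algebraic de Rham cohomology \cite{Gr}. Parallel transport is then a map
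$$H^{2i-1}_{dR}(U_t/\C)\ra H^{2i-1}_{dR}(U_A/A),\qquad u\mapsto u_A,$$
induced on the analytic side by the inclusion $\C\ra\Omega^\bullet_{U_A/A}$ of the constants. This map is algebraic. Indeed, embed $U_A$ in a smooth complex variety. The de Rham complex of that variety, completed along $U_t$, computes the cohomology of $U_t$ \cite[II.1.4, IV.1.1]{Ha}, and it maps to $\Omega^\bullet_{U_A/A}$ by restriction.

By the above description of $\nu_Z$, we have $A\subset N$ if and only if $u_A$ is the class of a filtered lift for some $u\in E_t$. Restriction to $t$ forces $u=e(t)$. So for $t\in N$,
\begin{equation}\label{artin}
A\subset N\iff e(t)_A\text{ is the class of a filtered lift over }A.
\end{equation}

\subsection{Three lemmas on flat sections}

\begin{lem}\label{integral}
Let $S(\C)$ be connected, and put $\Gamma=\pi_1(S(\C),s)$. Then $E$ has a flat section if and only if $\Eh$ has one. Moreover $(V_s\otimes\Lambda)^\Gamma=V_s^\Gamma\otimes\Lambda$ for $\Lambda=\R,\C,\Zh$.
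\end{lem}

\begin{proof}
The group $\Gamma$ is finitely generated. Its fixed points on $V_s$, or on $E_s$ once an origin is chosen, are therefore the solutions of a finite linear system with integer coefficients. Both claims are clear once the system is put in diagonal form.
\end{proof}

\begin{lem}\label{test}
Let $L$ be a local system of sets on a complex variety $B$, and choose $x(b)\in L_b$ for each $b\in B(\C)$. Then $x$ is flat in each of the following cases.
\begin{itemize}
\item[(i)] Its pull-back by some proper surjective morphism is flat.
\item[(ii)] Its pull-back to every smooth affine curve mapping to $B$ is flat.
\end{itemize}
\end{lem}

\begin{proof}
Flatness means that $x$ is continuous as a map to the covering space $L$. A proper surjection is a topological quotient map, which gives (i).

For (ii), we may assume that $B$ is smooth, by (i) and resolution of singularities. Choose \'etale coordinates on an affine neighborhood of a point, and a small polydisc in these coordinates. The preimages of the lines parallel to the axes are smooth affine curves. So $x$ is constant on the polydisc in each variable separately, and hence constant.
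\end{proof}

\begin{lem}\label{curve}
Let $Y$ be a smooth affine complex curve mapping to $S_\C$, and let $\Lambda=\R$ or $\C$. The flat sections of $E_\Lambda$ over $Y$ are exactly the families $y\mapsto u|_{U_y}$, where $u\in H^{2i-1}(U_Y,\Lambda(i))$ and $\partial u=[Z_Y]$.
\end{lem}

\begin{proof}
Such a class $u$ gives a flat section by the definition of $E_\Lambda$. Conversely, a flat section is a global section of $R^{2i-1}p_*\Lambda(i)$, where $p:U_Y\ra Y$ is the projection. The sheaves $R^qp_*\Lambda(i)$ are constructible, so they have no cohomology in degree $\geq2$ on the affine curve $Y$. By the Leray spectral sequence, the section comes from a class $u$ on $U_Y$. Finally, $\partial u-[Z_Y]$ is a linear combination of the components of $D_Y$ which vanishes locally over $Y$, so it is zero.
\end{proof}

\section{Proof of the theorems}

\subsection{A vanishing criterion}

\begin{thm}\label{crit}
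Assume that $S(\C)$ is connected.
\begin{itemize}
\item[(i)] If $\nu_Z$ vanishes at all complex points, or if $\aje$ vanishes at all closed points, then $E$ has a flat section.
\item[(ii)] If $E$ has a flat section, then each of the two invariants vanishes either at every point or at none.
\item[(iii)] If $E$ has a flat section and $V$ has no nonzero section, then both invariants vanish at every point.
\end{itemize}
\end{thm}

Theorem \ref{large} follows from (i) and (iii), applied to $T_{\mathrm{red}}$ and to the connected components of $S_\C$, each over a field of definition. Theorem \ref{point} follows from (i) and (ii), applied to $S$ and to $T_{\mathrm{red}}$.

\begin{proof}[Proof of theorem \ref{crit} for $\nu_Z$]
If $\nu_Z=0$, then by (\ref{real}) the continuous section $e$ takes its values in $E$, so it is flat. This is (i).

Suppose now that $E$ has a flat section. We claim that $e$ is flat. By lemma \ref{test} it is enough to check this over a smooth affine curve $Y$. Lemma \ref{curve} gives a real class $u$ on $U_Y$ with $\partial u=[Z_Y]$. By strictness, there is also a complex class $f\in F^0$ with $\partial f=[Z_Y]$. Then $f-u$ comes from $M_\C$, where $M=H^{2i-1}(X_Y,\R(i))$.

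The weights of $M$ are at least $-1$, and this implies
$$M_\C=M+F^0M_\C.$$
Indeed, by induction on the weight filtration we may suppose that $M$ is pure. Then each Hodge type $(p,q)$ has $p\geq0$ or $q\geq0$, so $M_\C=F^0+\overline{F^0}$. It remains to note that $\bar g=(g+\bar g)-g$ lies in $M+F^0$ for $g\in F^0$.

Write $f-u=m+g$ with $m\in M$ and $g\in F^0M_\C$. The class $u+m=f-g$ is real, lies in $F^0$, and has residue $[Z_Y]$. Its restriction to each fiber $U_y$ is therefore $e(y)$, and the claim follows from lemma \ref{curve}.

A flat section of $E_\R$ is integral everywhere or nowhere, which gives (ii). In case (iii), $E_\R$ has only one flat section, so $e$ is the given integral one.
\end{proof}

\begin{proof}[Proof of theorem \ref{crit} for $\aje$]
For $s\in S(\C)$, put $\Gamma=\pi_1(S(\C),s)$ and $\Pi=\pi_1^{\text{\'et}}(S,s)$. The image of $\Gamma$ is dense in the kernel of $\Pi\ra G_k$, so $\Pi$ preserves $\Eh_s^\Gamma$ and $\Vh_s^\Gamma$. A fixed point of $\Pi$ on $\Eh_s$ is a section of $\Eh$ over the $k$-scheme $S$, and it gives a Tate lift at every point.

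In case (iii), the set $\Eh_s^\Gamma$ is a single point. It is therefore fixed by $\Pi$.

For (ii), let $\epsilon$ be a Tate lift at $s$, and choose $u\in\Eh_s^\Gamma$. The class of $\epsilon-u$ in the torsion-free module
$$\Vh_s/\Vh_s^\Gamma=(V_s/V_s^\Gamma)\otimes\Zh$$
does not depend on $u$, so it is fixed by $G_s$. By (\ref{W}) it is zero. Thus $\epsilon$ is fixed by $\Gamma$ as well as by $G_s$. Since $G_s$ has open image in $G_k$, the orbit $\Pi\epsilon$ is finite. It then consists of Tate lifts at $s$, so it is reduced to $\epsilon$.

For (i), let $S'\ra S$ be a resolution of singularities over $k$, and let $B$ be a connected component of $S'$. Hilbert's irreducibility theorem for finitely generated fields \cite[ch. 9]{La} says that a connected finite \'etale cover of $B$ has a connected fiber over some closed point. (Apply its classical form after mapping an open subset of $B$ to an affine space by an \'etale morphism.) For $n\geq1$, it follows that the Galois group of some closed point acts on the finite set $E/nV$ with the same image as $\pi_1^{\text{\'et}}(B)$. By hypothesis that Galois group has a fixed point, and so $\pi_1^{\text{\'et}}(B)$ has one.

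As $n$ varies, these fixed points form an inverse system of nonempty finite sets. Hence $\Eh$ has a section over $B$. It follows that every $s\in S(\C)$ has a Tate lift $\epsilon(s)$. By uniqueness of Tate lifts, the pull-back of $\epsilon$ to $S'(\C)$ is given by the sections just found, so it is flat. Lemma \ref{test}(i) shows that $\epsilon$ is flat, and lemma \ref{integral} gives a flat section of $E$.
\end{proof}

\subsection{Proof of theorem \ref{field}}

Fix $\sigma\in\mathrm{Aut}(\C/k)$. We compare $N$ along $T$ and along $\sigma T$.

\paragraph{The normal function vanishes on $\sigma T$.}
By theorem \ref{crit}(i), the sheaf $\Eh$ has a section over $T$. By hypothesis, $\Vh$ has no nonzero section there. Both sheaves come from the \'etale site of $S$, and $\sigma$ identifies $T$ with $\sigma T$ as schemes over $S$. So both properties hold over $\sigma T$. By lemma \ref{integral} and theorem \ref{crit}(iii), $\nu_Z$ vanishes at every point of $\sigma T$, and $e$ is the only flat section of $E_\C$ over $\sigma T$.

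\paragraph{The lifts $e(t)$ are compatible with $\sigma$.}
The automorphism $\sigma$ acts on algebraic de Rham cohomology, and it respects restrictions, residues and cycle classes. So it maps $E_{\C,t}$ to $E_{\C,\sigma t}$. Consider the family $e'(\sigma t)=\sigma(e(t))$ on $\sigma T$.

Let $Y$ be a smooth affine curve mapping to $\sigma T$. By lemma \ref{curve}, the section $e$ over $\sigma^{-1}Y$ comes from a de Rham class $u$ on $U_{\sigma^{-1}Y}$. Then $e'$ over $Y$ comes from $\sigma u$, so it is flat. By lemma \ref{test}, $e'$ is flat on $\sigma T$. Hence $e'=e$, that is,
$$\sigma(e(t))=e(\sigma t)\qquad\text{for all }t\in T(\C).$$

\paragraph{Conclusion.}
Parallel transport and filtered lifts were described algebraically in section \ref{hodge}, so they commute with $\sigma$. By (\ref{artin}), an artinian subscheme $A$ supported at a point $t$ of $T$ lies in $N$ if and only if $\sigma A$ does. In other words, $\sigma$ maps the ideal of $N$ in $\hat{\mathcal O}_{S_\C,t}$ onto the ideal of $N$ in $\hat{\mathcal O}_{S_\C,\sigma t}$.

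Choose $t\in T(\C)$ outside the other components of $N$, embedded ones included. Then $\dim_{\sigma t}N=\dim_tN=\dim T$. As $N$ contains $\sigma T$ as a set, $\sigma T$ is an irreducible component of $N$. If $T$ has the inherited structure, then $T=N$ near $t$, and so $\sigma T=N$ near $\sigma t$. Since $\sigma T$ is irreducible and has no embedded components, it has the inherited structure too.

Finally, $N$ has countably many components, so $T$ has countably many conjugates. Let $K$ be the smallest field of definition of $T$ containing $k$ \cite[4.8.11]{EGA}. It is finitely generated, and an automorphism of $\C$ over $k$ preserves $T$ if and only if it fixes $K$. An element of $K$ transcendental over $k$ would have uncountably many conjugates. So $K$ is a finite extension of $k$.\qed

\begin{thebibliography}{99}\small

\bibitem{ACV} J. Achter, S. Casalaina-Martin, C. Vial, Normal functions for algebraically trivial cycles are algebraic for arithmetic reasons, arXiv:1810.07404.

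\bibitem{AE} B. Ang\'eniol, F. El Zein, La classe fondamentale relative d'un cycle, \emph{M\'em. Soc. Math. France} 58 (1978), 67--93.

\bibitem{Bo} J. Bouali, Complex vs etale Abel Jacobi map and algebraicity of the zero locus of etale normal functions, arXiv:2211.15317.

\bibitem{BP} P. Brosnan, G. Pearlstein, On the algebraicity of the zero locus of an admissible normal function, \emph{Compos. Math.} 149 (2013).

\bibitem{Ca} J. Carlson, Extensions of mixed Hodge structures, in \emph{Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers 1979}, 107--127.

\bibitem{Ch} F. Charles, On the zero locus of normal functions and the \'etale Abel-Jacobi map, arXiv:0902.1948; \emph{Int. Math. Res. Not.}, doi:10.1093/imrn/rnp184.

\bibitem{DeH} P. Deligne, Th\'eorie de Hodge II, III, \emph{Publ. Math. IH\'ES} 40 (1971) and 44 (1974).

\bibitem{DeW} P. Deligne, La conjecture de Weil I, \emph{Publ. Math. IH\'ES} 43 (1974).

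\bibitem{SGA} P. Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, 1977.

\bibitem{DeA} P. Deligne, Hodge cycles on abelian varieties, in Lecture Notes in Math. 900, 1982.

\bibitem{EZ} F. El Zein, S. Zucker, Extendability of normal functions associated to algebraic cycles, in Ann. of Math. Studies 106, 1984.

\bibitem{EV} H. Esnault, E. Viehweg, Deligne-Beilinson cohomology, in \emph{Beilinson's conjectures on special values of $L$-functions}, Academic Press, 1988.

\bibitem{GZ} Z. Gao, S.-W. Zhang, Rank of normal functions and Betti strata, arXiv:2601.11805.

\bibitem{GGP} M. Green, P. Griffiths, K. Paranjape, Cycles over fields of transcendence degree 1, \emph{Michigan Math. J.} 52 (2004).

\bibitem{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV$_2$, \emph{Publ. Math. IH\'ES} 24 (1965).

\bibitem{Gr} A. Grothendieck, On the de Rham cohomology of algebraic varieties, \emph{Publ. Math. IH\'ES} 29 (1966).

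\bibitem{Ha} R. Hartshorne, On the de Rham cohomology of algebraic varieties, \emph{Publ. Math. IH\'ES} 45 (1975).

\bibitem{Ja} U. Jannsen, \emph{Mixed motives and algebraic $K$-theory}, Lecture Notes in Math. 1400, 1990.

\bibitem{KP} M. Kerr, G. Pearlstein, An exponential history of functions with logarithmic growth, arXiv:0903.4903.

\bibitem{La} S. Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem{Sa} M. Saito, Normal functions and spread of zero locus, arXiv:1304.3923.

\bibitem{SS} M. Saito, C. Schnell, Fields of definition of Hodge loci, arXiv:1408.2488.

\bibitem{Sch} C. Schnell, Complex analytic N\'eron models for arbitrary families of intermediate Jacobians, \emph{Invent. Math.} 188 (2012).

\bibitem{SZ} J. Steenbrink, S. Zucker, Variation of mixed Hodge structure I, \emph{Invent. Math.} 80 (1985).

\bibitem{Te} T. Terasoma, Complete intersections with middle Picard number 1 defined over $\Q$, \emph{Math. Z.} 189 (1985).

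\bibitem{Vo} C. Voisin, Hodge loci and absolute Hodge classes, \emph{Compos. Math.} 143 (2007).

\end{thebibliography}

\end{document}
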